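# Plat forms of surface-links: prescribed boundary braids and genuine plat forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasuda proved that every surface-link in $\mathbb R^4$ has a plat form, and that every orientable one has a genuine plat form. We strengthen both theorems. Every surface-link has a plat form with an explicit boundary braid, in which only one wicket moves for each non-orientable component. For a connected surface, this braid can be prescribed in terms of the normal Euler number. A surface-link has a genuine plat form if and only if it is obtained from an orientable surface-link by 1-handle surgeries. Yasuda asked whether vanishing normal Euler numbers suffice for a genuine plat form. We show that they do not, even for Klein bottles.

## 1. Introduction

A *surface-link* is a closed surface smoothly embedded in $\mathbb R^4$, up to ambient isotopy. A connected one is a *surface-knot*. A *plat form* is a braided surface of degree $2m$ closed up by a loop of $m$ wickets (see §2). The feet of the wickets trace the *boundary braid*, which lies in Hilden's subgroup of the braid group $B_{2m}$. The plat form is *genuine* if no wicket moves, that is, if it is the plat closure of a 2-dimensional braid.

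### Previous results

Viro and Kamada showed that every orientable surface-link is the closure of a 2-dimensional braid (see [K]). Hughes [H] proved a relative version for oriented surfaces with boundary. For plat forms, the best results I know are those of Yasuda [Y1]:

1. Every surface-link has a plat form.
2. Every orientable surface-link has a genuine plat form.
3. Every component of a genuine plat form has normal Euler number $e=0$.

In (1) the boundary braid is an uncontrolled element of Hilden's subgroup. The later papers [NY, Y3] use the theorem in this form. Yasuda asked whether the converse of (3) holds [Y1], and the question is restated as open in [Y2, §2.1].

### New results

For $j\ge1$ put
$$\xi_j=(\sigma_{2j}\cdots\sigma_3)\,\sigma_2\sigma_1^2\sigma_2\,(\sigma_{2j}\cdots\sigma_3)^{-1},$$
where the brackets are empty for $j=1$. For $k\in\mathbb Z$ and a sequence of signs $\varepsilon=(\varepsilon_1,\dots,\varepsilon_r)$, $r\geq 0$, define the *threading braid*
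$$\Theta(k;\varepsilon)=\sigma_1^k\,\xi_1^{\varepsilon_1}\cdots\xi_r^{\varepsilon_r}\in B_{2r+2}.$$
Here one wicket makes $k$ half-turns and then passes once under each of $r$ stationary wickets. We write $\oplus$ for placing braids side by side, and $1_{2q}$ for the trivial $2q$-braid.

**Theorem A.**

(a) *Let $F$ be a surface-link with non-orientable components $F_1,\dots,F_n$. Choose any integers $k_i\equiv\chi(F_i)\pmod 2$. Then $F$ has a plat form in which at most $n$ wickets move and whose boundary braid is*
$$\Theta(k_1;\varepsilon^1)\oplus\dots\oplus\Theta(k_n;\varepsilon^n)\oplus1_{2q}$$
*for some sign sequences $\varepsilon^i$ and some $q$.*

(b) *Let $F$ be a surface-knot with normal Euler number $e$. For all sufficiently large $r$, and then all sufficiently large $q$, $F$ has a plat form with boundary braid*
$$\big(\sigma_1^{e/2}\,\xi_1\xi_2^{-1}\xi_3\xi_4^{-1}\cdots\xi_{2r-1}\xi_{2r}^{-1}\big)\oplus1_{2q}.$$
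*Two surface-knots have plat forms with the same loop of wickets if and only if they have the same normal Euler number.*

Part (a) strengthens (1), and its case $n=0$ is (2). The next theorem replaces (2) by a necessary and sufficient condition.

**Theorem B.** *A surface-link has a genuine plat form if and only if it is obtained from an orientable surface-link by surgery along finitely many disjoint 1-handles, which need not respect orientations.*

For example, every ribbon surface-link, orientable or not, has a genuine plat form.

**Theorem C.** *For every $a\ge1$ there is a Klein bottle $K_a\subset\mathbb R^4$ with $e(K_a)=0$ and the following properties.*

(a) *For every surface-knot $F'$, the connected sum $K_a\#F'$ has no genuine plat form. In particular $K_a$ has none.*

(b) *If $K_a$ has a plat form with boundary braid $\beta_1\oplus\dots\oplus\beta_l$, where each $\beta_i$ lies in a Hilden subgroup, then some $\beta_i$ has at least $2a$ strands.*

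*For each even non-orientable genus there are infinitely many surface-knots with $e=0$ and no genuine plat form.*

Whitney's congruence $e\equiv2\chi\pmod4$ shows that $e=0$ forces even non-orientable genus. So Yasuda's question has a negative answer for every non-orientable closed connected surface to which it applies. Part (b) shows that the sizes of the blocks in Theorem A cannot be bounded, and that no other finite list of blocks would do.

**Sources of the methods.** The main external input is Hughes's theorem, stated in §3. Removing a neighbourhood of a disc to make a surface orientable is a device also used by Batson [Ba]. The Klein bottles come from a variant of deform-spinning [Li], applied to knots with prescribed longitudes as in [EL, JL]. Peripheral subgroups were recently used to obstruct a different kind of decomposition in [HKMN].

## 2. Plat forms

We work smoothly and round corners without comment. Write $\mathbb R^4=\mathbb C^2$, with coordinates $(z,w)$ and the complex orientation. Isotopy classes of surfaces in $\mathbb R^4$ and in $S^4=\mathbb R^4\cup\{\infty\}$ are the same. The number $e(F)$ is the signed count of intersections of $F$ with a generic push-off. The generator $\sigma_i$ is a counterclockwise half-twist.

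Let $D=\{|w|\le1\}$ and $S^1=\partial D$. A *braided surface* is a compact properly embedded surface $S\subset\mathbb C\times D$ whose projection to $D$ is a simple branched covering. It is oriented by this projection.

A *wicket* is a semicircle in $\mathbb C\times[0,\infty)$ meeting $\mathbb C\times\{0\}$ orthogonally in its two *feet*. The segment joining the feet is its *chord*. Let $\mathcal W_m$ be the space of configurations of $m$ disjoint wickets. A loop $f:S^1\to\mathcal W_m$ defines the surface
$$A_f=\{(z,(1+t)\omega):\ \omega\in S^1,\ (z,t)\in f(\omega)\}.$$
Its boundary is a closed braid in $\mathbb C\times S^1$, which we orient by $S^1$.

A *plat form* is a union $S\cup A_f$, where $S$ is braided and $\partial S=\partial A_f$. The boundary braid is defined when $f$ is based at the standard configuration, whose chords lie in a row on the real axis. Up to rescaling, these are the definitions of [Y1]. By Brendle and Hatcher [BH], passing to the feet identifies $\pi_1\mathcal W_m$ with Hilden's subgroup of $B_{2m}$.

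**Lemma 1.** *If $f$ is freely homotopic to $f'$, then any plat form $S\cup A_f$ is isotopic to a plat form $S'\cup A_{f'}$.*

*Proof.* Let $f_v$, $0\le v\le1$, be the homotopy. For $b\in[0,1]$, extend $S$ over $1\le|w|\le1+b$ by placing the feet of $f_v(\omega)$ over $(1+v)\omega$ for $v\le b$. Close up with the wickets $f_b$. As $b$ varies this is an isotopy. At $b=1$, rescale the base disc. ∎

The *threading loop of type $(k;\varepsilon_1,\dots,\varepsilon_r)$* is the following loop of wickets numbered $0,\dots,r$. Wickets $1,\dots,r$ are stationary. Wicket $0$ shrinks to a very small size and makes $k$ half-turns about its centre. It is then translated along a loop $\gamma_1^{\varepsilon_1}\cdots\gamma_r^{\varepsilon_r}$, and finally regrows.

Here $\gamma_j$ is the standard lasso. It runs along one side of the row, goes counterclockwise around a small circle about the left foot of wicket $j$, and returns. With the appropriate choice of side, the braid of the threading loop is $\Theta(k;\varepsilon)$.

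## 3. Braiding the oriented part

Let $E=\{|z|\le R\}$ and $B=E\times D$. For $0<t\le1$ the sphere $\partial(tB)$ contains the solid torus $V_t=tE\times tS^1$. We use [H, Theorem 1] in the form given in §2.2 and the proof of Lemma 3 of that paper (arXiv numbering).

**Theorem (Hughes).** *Let $W\subset B$ be a compact oriented properly embedded surface whose oriented boundary is a closed braid in the interior of $V_1$. After an isotopy rel boundary, the sections $W\cap\partial(tB)$ are empty for small $t$. They are closed braids in the interior of $V_t$, varying by braid isotopy, except at finitely many values of $t$. At each of these values one event occurs:*

- *a birth or death, in which a strand $\{tp\}\times tS^1$ with $p\in\partial E$ appears or disappears, and $W$ contains the disc $\{tp\}\times tD$ that it bounds; or*
- *a saddle in $V_t$, which is a simple branch point of the projection $(z,w)\mapsto w$.*

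Each death can be turned into a stationary wicket.

**Proposition 2.** *Let $f$ be a loop of wickets. Let $W\subset\mathbb C\times D$ be a compact oriented properly embedded surface with oriented boundary $\partial A_f$. For all sufficiently large $q$, the surface $W\cup A_f$ is isotopic to a plat form whose loop is $f$ with $q$ stationary wickets placed beside it.*

*Proof.* Choose $R$ so large that $W\cup A_f$ lies in $\{|z|<R/2\}$, and apply Hughes's theorem. After a small perturbation, different births and deaths use different points of $\partial E$. Let $p_1,\dots,p_q$ be the points used by the deaths.

We can increase $q$ by one as follows. At a non-empty regular level, insert a birth and a saddle joining the new strand to an adjacent strand. Then insert the same two events in reverse. The first two events cancel to give the trace of an isotopy, namely a Markov stabilization. The last two give the trace of the reverse isotopy. So the isotopy class of $W$ rel boundary is unchanged, and $q$ can be any sufficiently large integer.

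Next postpone every death to $t=1$. Choose $p_l^-\in\operatorname{int}E$ very near $p_l$. Keep the strand that was to die at $p_l$ as the strand $\{tp_l^-\}\times tS^1$, and cap it at $t=1$ by the disc
$$G_l=\big([p_l^-,p_l]\times S^1\big)\cup\big(\{p_l\}\times D\big).$$
This is an isotopy of $W\cup A_f$. Indeed, it sweeps the death disc along the discs $\{tp_l\}\times tD$, and the rest of the surface stays away from these.

The surface is now $S_0\cup A_f\cup G_1\cup\dots\cup G_q$, where $S_0\subset\operatorname{int}E\times D$ has only births and saddles. Since $|w|=t$ on $V_t$, the projection $S_0\to D$ is a local homeomorphism away from the saddles. This includes the boundary of each birth disc: the disc covers the inside of the circle $|w|=t$, and the new strand covers the outside. Hence $S_0$ is a braided surface. So is
$$S=S_0\cup\bigcup_l\{p_l\}\times D.$$

Push each annulus $[p_l^-,p_l]\times S^1$ out to the annulus swept by the stationary wicket with chord $[p_l^-,p_l]$. This gives a plat form with braided surface $S$. The new wickets are small and lie outside $\{|z|\le R/2\}$. By Lemma 1 we may move them into a row beside $f$. ∎

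## 4. Membranes

### Rings and fillings

A *ring of type $(k;\varepsilon_1,\dots,\varepsilon_r)$* in an oriented 3-sphere consists of:

- a thin annulus or Möbius band $\Sigma$ whose core is an oriented unknot $c$, with $\partial\Sigma$ oriented parallel to $c$ and $\operatorname{lk}(c,\partial\Sigma)=k$;
- $r$ disjoint oriented meridians of a tube about $c$ containing $\Sigma$, whose linking numbers with $c$ are $\varepsilon_1,\dots,\varepsilon_r$.

Thus $\Sigma$ has $k$ half-twists. The meridians can be reordered by passing one through another. So a ring is determined up to isotopy by $k$ and the numbers of positive and negative signs.

A *ring system* $(\Sigma,U)$ is a split union of rings. Here $\Sigma$ denotes the union of the bands and $U$ the unlink formed by the meridians.

Suppose the 3-sphere bounds a 4-ball. A *filling* of $(\Sigma,U)$ is a properly embedded surface $\Sigma'\cup\mathcal D$ in the ball such that:

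- $\mathcal D$ is a trivial disc system bounded by $U$, meaning that its discs are simultaneously isotopic rel boundary into the 3-sphere;
- $\Sigma'$ is obtained by pushing the interior of $\Sigma$ into the ball across a product region disjoint from $\mathcal D$.

**Lemma 3.** *Any two fillings of a ring system are isotopic rel boundary.*

*Proof.* Trivial disc systems with the same boundary are ambient isotopic rel boundary [KSS, Lv]. So we may assume that the disc systems agree. Shrink the two product regions into a thin collar over $\Sigma$ that misses the discs. There the two copies of $\Sigma'$ are isotopic, by uniqueness of collars. ∎

### Membrane systems

A *membrane system* for a surface-link $F$ consists of:

- disjoint embedded discs $\Delta_1,\dots,\Delta_n\subset S^4$ with $C_i=\partial\Delta_i\subset F$, such that $\Delta_i$ is nowhere tangent to $F$ along $C_i$ and its interior is transverse to $F$;
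- an orientation of $F\setminus\bigcup C_i$ that extends across none of the $C_i$.

Let $\Delta$ be one of the membranes. Put $C=\partial\Delta$, and let $y_1,\dots,y_r$ be the interior points of $\Delta$ on $F$. Enlarge $\Delta$ by an outer collar to a disc $\Delta^+$. A tubular neighbourhood adapted to $F$ is a ball $B_\Delta=\Delta^+\times D^2$ with
$$F\cap B_\Delta=\nu\ \cup\ \big(\{y_1,\dots,y_r\}\times D^2\big),\qquad \nu=\bigcup_{x\in C}\{x\}\times\ell_x ,$$
where $\ell_x$ is a diameter of $D^2$ depending on $x$.

Extend $\ell_x$ constantly along the lines of the outer collar. The union of the segments $\{x\}\times\ell_x$ over the collar is a product region. It lies between $\nu$ and a band $\Sigma\subset\partial B_\Delta$ whose core is the unknot $\partial\Delta^+\times\{0\}$. The discs $\{y_j\}\times D^2$ form a trivial system missing this region, and their boundaries are meridians of the core.

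Orient $\partial B_\Delta$ as the boundary of the *complement* of $B_\Delta$. Orient $F\cap\partial B_\Delta$ as the boundary of the part of $F$ outside $B_\Delta$. Because the orientation does not extend across $C$, the boundary $\partial\nu=\partial\Sigma$ runs twice in the same direction along the core. Orient the core in that direction.

Then $F\cap B_\Delta$ is a filling of a ring. We call its type $(k;\varepsilon)$ the *type of $\Delta$*. The number $|k|$ is the absolute number of half-turns of $\ell_x$, so $k$ is odd exactly when $C$ is one-sided. The $\varepsilon_j$ are the signs of the intersection points $y_j$, for one orientation of $\Delta$. They may be listed in any order.

**Proposition 4.** *Suppose that $F$ has a membrane system of types $(k_i;\varepsilon^i)$, $1\le i\le n$. For all sufficiently large $q$, $F$ has a plat form whose loop consists of the threading loops of these types and $q$ stationary wickets, placed side by side. Moreover,*
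$$e(F)=\sum_{i=1}^n\Big(2k_i+4\sum_j\varepsilon^i_j\Big).\tag{$*$}$$

*Proof.* **Step 1: a model filling.** Let $f$ consist of the $n$ threading loops side by side. By Lemma 1 we may keep the moving wickets very small throughout. For a stationary wicket, write $p$ for its left foot and $p'$ for its right foot.

Choose a smooth closed disc $\Omega\subset\mathbb C$ such that:

- its interior contains every $p$ and all positions of the moving chords;
- it meets each stationary chord in a segment $[p,p^*]$, with $p^*\in\partial\Omega$ and $p^*\ne p'$.

To obtain $\Omega$, take in each block a neighbourhood of the lassos and the small discs they encircle, and join these $n$ neighbourhoods by strips.

Let $B_{\rm in}=\Omega\times D$, and let $B_{\rm out}$ be the complementary ball in $S^4$. Put
$$M=A_f\cup\bigcup_p\{p'\}\times D\ \subset B_{\rm out}.$$
We claim that $M$, with $\partial M$ oriented as a closed braid in $\partial B_{\rm in}$, is a filling of a ring system of the given types.

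The moving chords sweep out bands $\Sigma_i\subset\Omega\times S^1$. The core $c_i$ of $\Sigma_i$ is a closed 1-braid, so it is unknotted. A constant direction in $\mathbb C$ gives its zero framing, so $\Sigma_i$ has $k_i$ half-twists.

Each circle $\{p\}\times S^1$ bounds the disc
$$G_p=\big([p,p^*]\times S^1\big)\cup\big(\{p^*\}\times D\big)\subset\partial B_{\rm in}.$$
These discs are disjoint. Each meets $\bigcup c_i$ transversely in exactly one point, at the moment when the moving wicket of its block passes under the wicket at $p$. Hence the circles $\{p\}\times S^1$ are meridians of the cores. Their linking numbers with the cores are the winding numbers $\varepsilon^i_j$. Different blocks are split from one another. So we have a ring system $(\Sigma,U)$ of the required types.

The half-discs under the moving wickets sweep out a product region between $\Sigma$ and the moving part of $A_f$. This region misses the rest of $M$, because the moving wickets are small.

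Every other component of $M$ is a disc $(\text{wicket}\times S^1)\cup(\{p'\}\times D)$. Together with $G_p$, it bounds
$$\big(\text{half-disc under the wicket}\times S^1\big)\cup\big([p^*,p']\times D\big)\subset B_{\rm out}.$$
This is a solid torus with a 2-handle attached along a longitude, hence a 3-ball. These balls are pairwise disjoint, so the discs form a trivial system. This proves the claim.

**Step 2: matching $F$ with the model.** Join the balls $B_{\Delta_i}$ by thin tubes missing $F$ to form one ball $B'$. If $n=0$, take any ball missing $F$. Then $F\cap B'$ is a filling of a ring system of the given types.

By the disc theorem, an ambient isotopy of $S^4$ carries $B'$ to $B_{\rm out}$. A further isotopy preserving this ball matches the two ring systems, including their orientations. By Lemma 3 we can then arrange that $F\cap B_{\rm out}=M$.

Now $W_0=F\cap B_{\rm in}$ is oriented, and its oriented boundary is the closed braid $\partial M$. Put $W=W_0\cup\bigcup_p\{p'\}\times D$, with the added discs oriented by $D$. Then $F=W\cup A_f$, and Proposition 2 gives the required plat form.

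**Step 3: the Euler number.** The surface $M$ has a nowhere-zero normal field. On the bands take the field pointing into the product region, and on the discs take any nowhere-zero field.

This field pushes $L=\partial\Sigma\cup U$ to a link $L'$. It pushes $\partial\Sigma$ into $\Sigma$, and it gives $U$ the zero framing. Thus $e(F)$ counts the intersections of $W_0$ with a push-off bounded by $L'$. Since $W_0$ is oriented and lies in a ball, this count is $\operatorname{lk}(L,L')$.

The push-off of $\partial\Sigma_i$ is homologous to $2c_i$ in the complement of $L$. So the $i$-th ring contributes $2k_i$ from its band, and $2\cdot2\sum_j\varepsilon^i_j$ from the band paired with the meridians. This gives $(*)$. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

(a) Each $F_i$ is the connected sum of an orientable surface with a projective plane or a Klein bottle. So it contains a simple closed curve $C_i$ with orientable complement. This curve is one-sided exactly when $\chi(F_i)$ is odd. Orient $F\setminus\bigcup C_i$. The orientation cannot extend across $C_i$, because $F_i$ is non-orientable.

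Disjoint circles in $S^4$ bound disjoint embedded discs. Put such discs $\Delta_i$ in general position rel boundary. Their interiors are then transverse to $F$. Along $C_i$, the inward direction of $\Delta_i$ is a section of a 2-sphere bundle over a circle, so it generically avoids the two directions tangent to $F$. We obtain a membrane system in which the twisting number of $\Delta_i$ is congruent to $\chi(F_i)$ modulo 2.

A boundary twist [FQ, §1.3] modifies $\Delta_i$ near a point of $C_i$. It keeps the disc embedded, creates one new intersection with $F$, and changes the relative framing by one full turn of either chosen sign. Thus it changes the twisting number by $\pm2$. After boundary twists, the twisting numbers are the prescribed $k_i$. Now apply Proposition 4.

(b) If $F$ is non-orientable, take one membrane as in (a). If $F$ is orientable, take a membrane bounded by a small circle in $F$, and reverse the orientation of $F$ inside that circle.

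By $(*)$ the twisting number $k$ is congruent to $e/2$ modulo 2. Use boundary twists to make $k=e/2$. Then $(*)$ gives $\sum_j\varepsilon_j=0$. A finger move of the membrane through $F$ adds one positive and one negative intersection and leaves $k$ unchanged. So for every sufficiently large $r$ there is a membrane of type $(e/2;+,-,\dots,+,-)$ with $2r$ signs. Proposition 4 gives the stated plat form.

Two surface-knots with the same $e$ therefore have plat forms with the same loop. Conversely, consider a plat form $S\cup A_f$. Fix a generic normal field on $A_f$ that is nonzero on the boundary. As in Step 3, the contribution of the oriented surface $S$ to the Euler number is a linking number in the boundary. Hence $e(S\cup A_f)$ depends only on $f$. ∎

### Proof of Theorem B

A *1-handle* on $F_0$ is an embedded $D^2\times[-1,1]$ meeting $F_0$ exactly in $D^2\times\{\pm1\}$. Surgery replaces these two discs by the tube $\partial D^2\times[-1,1]$.

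Suppose that $F$ is obtained in this way from an oriented surface-link $F_0$. Extend the orientation over each tube where this is possible. The discs $D^2\times\{0\}$ of the remaining handles form a membrane system for $F$.

The interiors of these discs miss $F$. Their twisting numbers are zero, because the line field $\ell_x$ is the $[-1,1]$ direction, which extends over the disc. A threading loop with $k=r=0$ is homotopic to a constant loop. So Proposition 4 and Lemma 1 give a genuine plat form.

Conversely, let $F=S\cup A_f$ with $f$ constant. We may assume that the chords are $[2j-1,2j]\subset\mathbb R$, with midpoints $m_j$. The core of the $j$-th annulus of $A_f$ is $C_j=\{m_j\}\times\{|w|=3/2\}$. For large $R$, put
$$\Delta_j=\big([m_j,m_j+iR]\times\{|w|=\tfrac32\}\big)\cup\big(\{m_j+iR\}\times\{|w|\le\tfrac32\}\big).$$
These are disjoint discs with $\Delta_j\cap F=C_j$.

The constant field $\partial/\partial(\operatorname{Re}z)$ is normal to $\Delta_j$ and tangent to $F$ along $C_j$. So $\Delta_j$ thickens to a copy of $\Delta_j\times[-1,1]$ meeting $F$ in $C_j\times[-1,1]$. Replace each such annulus by $\Delta_j\times\{\pm1\}$.

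The resulting surface $F_0$ is homeomorphic to $S$ with its boundary circles capped by discs, so it is orientable. Surgery on $F_0$ along the 1-handles $\Delta_j\times[-1,1]$ recovers $F$. ∎

## 6. Surfaces with no genuine plat form

### 6.1 An obstruction

Let $F$ be a surface-knot with exterior $X$ and meridian $\mu$. The boundary $\partial X$ is a circle bundle over $F$, so $\pi_1F=\pi_1(\partial X)/\langle\mu\rangle$. Given a homomorphism $h$ from $\pi_1X$ to a group, put
$$P=h(\pi_1\partial X),\qquad \bar P=P/\langle h(\mu)\rangle .$$
If $\bar P$ is abelian, then $h$ induces a homomorphism $\bar h:H_1(F;\mathbb Z)\to\bar P$.

**Lemma 5.** *If $F$ has a genuine plat form and $\bar P$ is abelian, then $\bar h$ vanishes on the torsion subgroup of $H_1(F;\mathbb Z)$.*

*Proof.* Use the discs $\Delta_j$ from the second half of the proof of Theorem B. A push-off of $\partial\Delta_j$ bounds a disc in $X$, so $\bar h$ kills $[\partial\Delta_j]$. Hence $\bar h$ factors through $H_1(F\cup\bigcup\Delta_j)$.

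The space $F\cup\bigcup\Delta_j$ is homotopy equivalent to the closed orientable surface $F_0$ with arcs attached. Its first homology is therefore torsion-free. ∎

### 6.2 Knots with a prescribed longitude

Let $\mathfrak S_N$ be the symmetric group, $N\ge4$, and let $s=(1\,2)$. The following realization statement belongs to the theory of [EL, JL]. We include a proof by the standard band-sum argument.

**Lemma 6.** *Let $u\in\mathfrak S_N$ be an even permutation fixing $1$ and $2$. There are a knot $J\subset S^3$ and an epimorphism $\pi_1(S^3\setminus J)\to\mathfrak S_N$ sending a meridian–longitude pair to $(s,u)$ or $(s,us)$.*

*Proof.* Write $u=u_1\cdots u_{2b}$, where the $u_i$ are transpositions disjoint from $s$. Let $L$ be the split union of $b$ Hopf links and $N-1$ unknots. Send the two meridians of each Hopf link to $(1\,2)$ and $(3\,4)$. Send the meridians of the unknots to transpositions generating $\mathfrak S_N$. This defines an epimorphism $h$ from the group of $L$.

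Join the base point to each component of $L$ by a path. Since $h$ is onto, changing a path conjugates the image of that component's meridian–longitude pair by any element we like. All ordered pairs of disjoint transpositions are conjugate. So we can choose the paths to make the pairs
$$(s,u_1),\dots,(s,u_{2b}),(s,1),\dots,(s,1).$$
By general position, the paths are embedded and meet only at the base point.

A regular neighbourhood $V$ of the paths is a ball meeting $L$ in a trivial tangle, with one arc from each component. On $\pi_1(V\setminus L)$, the map $h$ takes values in $\langle s\rangle$ and sends every meridian to $s$.

Replace this tangle by one that joins the outer arcs, in order and respecting orientations, into a knot $J$. Keep $h$ outside $V$, and send every meridian of the new tangle to $s$. By van Kampen's theorem this defines a homomorphism on the group of $J$.

The map $\pi_1(\partial V\setminus L)\to\pi_1(V\setminus L)$ is onto. So the part outside $V$ already maps onto $\mathfrak S_N$, and the new homomorphism is onto.

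A longitude of $J$ follows the outer arcs in turn, with connecting paths in $V$. Its image is $u_1\cdots u_{2b}$ with powers of $s$ inserted. Since $s$ commutes with every $u_i$, the image is $u$ or $us$. ∎

### 6.3 Construction of $K_a$

Let $N=4a+2$. Name the letters $1,2$ and $x_i,x_i',y_i,y_i'$ for $1\le i\le a$. Put
$$T=\prod_i(x_i\,x_i'),\qquad T'=\prod_i(y_i\,y_i'),\qquad u=\prod_i(x_i\,y_i)(x_i'\,y_i').$$
Then $u$ is even, $uTu^{-1}=T'$, and $\langle s,T,T'\rangle\cong(\mathbb Z/2)^3$. Take the knot $J$ and the epimorphism $h$ given by Lemma 6.

**A symmetric knot.** Let $\rho$ be the rotation of $S^3=\mathbb R^3\cup\{\infty\}$ by $\pi$ about a line in the horizontal plane. Let $\Pi$ be the horizontal plane together with $\infty$.

In the upper half-space, take a knotted arc $\alpha$ of type $J$, vertical near its ends, with both ends on the axis. Take a parallel copy $\alpha'$ whose ends are also on the axis. The knot $Q=\alpha\cup\rho\alpha$ and its parallel $\lambda=\alpha'\cdot(\rho\alpha')^{-1}$ are invariant under $\rho$, which reverses their orientations.

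Use the initial point of $\alpha'$ as base point. Let $\mu\subset\Pi$ be the meridian through it. Then
$$G=\pi_1(S^3\setminus Q)=G_+*_{\langle\mu\rangle}G_- ,$$
where $G_+$ is the group of $J$. The involution $\rho_*$ exchanges $G_+$ and $G_-$ and inverts $\mu$.

Extend $h$ from $G_+$ to $G$ by setting $h(g)=T\,h(\rho_*g)\,T$ for $g\in G_-$. This is consistent on $\mu$, since $Ts^{-1}T=s$. Because $T^2=1$,
$$h(\rho_*g)=T\,h(g)\,T^{-1}\qquad\text{for all }g\in G.\tag{1}$$

Close up $\alpha'$ by a path in $\Pi\setminus Q$ to obtain a longitude $\lambda_J\in G_+$, with some framing. Then $\lambda=\lambda_J\,\mu^j\,\rho_*(\lambda_J)^{-1}$ for some $j$. Hence
$$h(\lambda)\in uTu^{-1}T\,\langle s\rangle=T'T\,\langle s\rangle .\tag{2}$$

**The mapping torus.** The mapping torus $Y$ of $\rho$ is diffeomorphic to $S^1\times S^3$, since $\rho$ is isotopic to the identity. The mapping torus of $\rho|_Q$ is a Klein bottle $K\subset Y$. The invariant parallel $\lambda$ sweeps out a disjoint push-off of $K$, so $K$ has normal Euler number zero.

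Let $\tau$ be the circle swept out by the base point. Then
$$\pi_1(Y\setminus K)=\langle G,\tau\mid \tau g\tau^{-1}=\rho_*g\ \ (g\in G)\rangle .$$
By (1), $h$ extends to this group with $h(\tau)=T$.

**Surgery to $S^4$.** Choose $g_0\in G$ with $h(g_0)=T$. Represent $\tau g_0^{-1}$ by an embedded circle $\eta$ outside a tubular neighbourhood of $K$. This circle generates $\pi_1Y$. Homotopic embedded circles in a 4-manifold are isotopic, so $\eta$ is isotopic in $Y$ to $S^1\times\{\mathrm{pt}\}$.

Surgery on $\eta$, with the corresponding product framing, therefore turns $Y$ into the standard $S^4$. Let $K_a\subset S^4$ be the image of $K$. Its normal bundle is unchanged, so $e(K_a)=0$.

The group of $K_a$ is the quotient of $\pi_1(Y\setminus K)$ by the normal closure of $\tau g_0^{-1}$. Since $h(\tau g_0^{-1})=1$, we obtain an epimorphism
$$h:\pi_1(S^4\setminus K_a)\to\mathfrak S_N$$
that sends meridians to transpositions.

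The peripheral subgroup is generated by $\mu,\lambda,\tau$. By (2), $P=\langle s,T,T'\rangle$, and we identify $\bar P$ with $\langle T,T'\rangle$. We have
$$H_1(K_a)=\mathbb Z\,\tau\oplus(\mathbb Z/2)\,\lambda,\qquad \bar h(\tau)=T,\qquad\bar h(\lambda)=TT'.\tag{3}$$

### 6.4 Proof of Theorem C

(a) Let $F=K_a\#F'$. Its group is obtained from the free product of the groups of $K_a$ and $F'$ by identifying meridians. Extend $h$ over the group of $F'$ by the mod 2 linking number with $F'$, taking values in $\langle s\rangle$.

The group $P$ is unchanged. On the punctured $K_a$, the map $\bar h$ is given by (3). On the punctured $F'$ it is trivial.

In the punctured Klein bottle, the connected-sum circle, suitably oriented, is homologous to $2\lambda$. In the punctured $F'$ it bounds modulo 2, so its integral class is $2v$ for some $v$. Thus $2(\lambda-v)=0$ in $H_1(F)$, while $\bar h(\lambda-v)=TT'\ne1$. By Lemma 5, $F$ has no genuine plat form.

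(b) Suppose that every $\beta_i$ has at most $2d$ strands. By [BH] and Lemma 1, we may write $K_a=S\cup A_f$, where $f$ is a union of loops $f_i$ lying over disjoint round discs $\Omega_i\subset\mathbb C$. Each $f_i$ has at most $d$ wickets.

The cores of the annuli and Möbius bands of $A_f$ have orientable complement in $K_a$. So the Poincaré dual of $w_1(K_a)\neq0$ is a sum of classes of cores. In particular, some core $c$ is nonzero in $H_1(K_a;\mathbb Z/2)$.

By (3), $\bar h$ induces an isomorphism $H_1(K_a;\mathbb Z/2)\to\langle T,T'\rangle$. Therefore, for a push-off $c'$ of $c$, the permutation $h(c')$ is conjugate to an element of $P\setminus\langle s\rangle$. Every such element moves at least $2a$ letters.

On the other hand, for some $i$ the loop $c'$ lies in
$$Z=\big(\Omega_i\times\{|w|\ge1\}\big)\setminus A_{f_i}.$$
This space fibres over $S^1$. Its fibre is the complement of at most $d$ wickets, whose fundamental group is generated by at most $d$ meridians.

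A section is the circle $\{z_0\}\times\{|w|=R\}$, with $z_0\in\Omega_i$ and $R$ large. It lies outside a ball containing $K_a$, so it is null-homotopic in $\mathbb R^4\setminus K_a$. Hence $h(\pi_1Z)$ is generated by at most $d$ transpositions. It follows that $h(c')$ moves at most $2d$ letters, so $d\ge a$.

For the last assertion of the theorem, fix an orientable surface-knot $F'$ of genus $g\ge0$. Each $K_a\#F'$ has non-orientable genus $2g+2$, has $e=0$, and has no genuine plat form. Its group maps onto $\mathfrak S_{4a+2}$ with meridians going to transpositions. So this group cannot be generated by fewer than $4a+1$ meridians. Every surface-knot group is generated by finitely many meridians. Hence the surfaces $K_a\#F'$ represent infinitely many isotopy classes. ∎

**Remark.** Hughes, Kim, Miller and Nahm [HKMN] constructed a projective plane with peripheral subgroup $(\mathbb Z/2)^2$. Lemma 5 and the argument for (a) also apply to its connected sum with an unknotted projective plane of opposite Euler number. This gives a further Klein bottle with $e=0$ and no genuine plat form. The proof of Theorem C does not use their result.
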